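\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\centerline{\textbf{Utility maximization under non-convex constraints}}
\centerline{\textbf{is well posed in almost every continuous market}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph*{Abstract:}
We study utility maximization with a liability and compact, non-convex portfolio constraints in a market driven by a continuous martingale. Quadratic BSDEs solve such problems for the exponential utility and, without liability, for the power and logarithmic ones. For general preferences an optimal strategy may fail to exist. We prove that this failure is exceptional. For almost every continuous deterministic perturbation of the market price of risk, and for every initial capital, there is a unique optimal strategy and all maximizing sequences converge to it. Moreover, one arbitrarily small multi-scale random perturbation has this effect for all utilities, liabilities and constraints at once. We use no concavity, Markov structure, ellipticity or relaxed controls.

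\section{Introduction}

An investor holds a portfolio $\pi$ which must stay in a closed set $\Cc$, and maximizes the expected utility of terminal wealth net of a liability $B$:
\begin{equation}\label{pb0}
v(x)=\sup_{\pi\in\Cc}\E\,U\Big(x+\int_0^1\pi_t\cdot\frac{dS_t}{S_t}-B\Big).
\end{equation}
Round lots, minimal position sizes and limits on the number of assets held all make $\Cc$ non-convex. We ask whether the supremum is attained, and whether nearly optimal strategies are close to each other.

For convex $\Cc$ and concave $U$, existence follows from convex duality \cite{CK,LZ}. For non-convex $\Cc$, Hu, Imkeller and M\"uller \cite{HIM} solved the problem in a Brownian filtration by means of quadratic BSDEs, and Morlais \cite{Mor} did so for a general continuous martingale; see also \cite{CH,Nutz}. These works treat the exponential utility, or the power and logarithmic utilities with $B=0$. In those cases the optimal position does not depend on current wealth and is read off the BSDE.

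For other utilities, dynamic programming only suggests a feedback rule. If $\Cc$ is not convex this rule is discontinuous, and it enters the diffusion coefficient of the wealth. Such equations often have no strong solution \cite{Bar,CR}. Accordingly, the forward-backward approach of \cite{HHIRZ} does not cover non-convex constraints, and the existence theorem of \cite{CS} for quadratic criteria assumes convexity. Compactification \cite{EKNJ} gives relaxed controls on another probability space, which are not portfolios in the given market. We know of no general existence result for (\ref{pb0}) with non-convex $\Cc$. Section \ref{sec:ex} shows that, at least for state-dependent utilities, there cannot be one which holds in every market.

Our contribution is that existence, uniqueness and stability hold in \emph{almost} every market. It suffices to add to the market price of risk a typical continuous function of time (Theorem \ref{th1}), or a small independent factor with many time scales (Theorem \ref{th2}). The liability is only measurable and the utility need not be concave. The constraint set has to be bounded. Variational principles such as that of Ekeland and Lebourg \cite{EL} do not give Theorem \ref{th1}: they would yield convergence of the derivative of the criterion in the perturbation, which is a deterministic function of time and does not determine a strategy.

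The proof has two parts. First, semiconvexity of $v$ implies that a nearly optimal strategy maximizes the Hamiltonian, mollified in wealth at scale $h$, up to a total error of order $h^2$. Second, a rough risk premium prevents two different positions from being nearly tied for long. Together these facts show that the difference of two nearly optimal wealth processes has almost no local time at zero. That last step follows the pathwise uniqueness arguments of Yamada and Watanabe \cite{YW} and Le Gall \cite{LG}. The use of an irregular path to restore well-posedness is inspired by Prokaj's theorem on the perturbed Tanaka equation \cite{Pro} and by \cite{CG,GG} on differential equations. Here, however, the equation to be regularized is not given: its coefficient is the unknown optimal feedback, which itself depends on the perturbation.

Section 2 describes the model and states the results. Section 3 proves a criterion for well-posedness. Section 4 verifies it in the two cases, deduces the existence of marginal prices and gives the counterexample. Two technical proofs are in the appendix.

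\section{Statement of the problem and main results}
\subsection{The model and preliminaries}

Let $(\Omega,(\F_t)_{t\in[0,1]},\P)$ satisfy the usual conditions. Let $M$ be a continuous $\R^d$-valued local martingale with $M_0=0$ and $d\langle M\rangle_t=c_t\,dt$. The matrix $c_t$ may be singular, and we write $|p|_{c}^2=p\cdot cp$. Let $\Cc_t(\omega)$ be a predictable correspondence with closed values in $\R^d$. A \emph{strategy} is a predictable process $\pi$ with $\pi_t\in\Cc_t$. Its gains and its wealth are
\[
G^\pi_{s,t}=\int_s^t\pi_r\cdot dM_r+\int_s^tb_r(\pi_r)\,dr,\qquad X_t=x+G^\pi_{0,t},
\]
where $b_t(\omega,p)$ is predictable in $(t,\omega)$ and continuous in $p$. Preferences are given by a function $u(\omega,x)$ which is $\F_1$-measurable in $\omega$.

For a bounded predictable process $\zeta$, let $\P^\zeta$ have density $\mathcal E_1(\zeta\cdot M)$ with respect to $\P$, where $\mathcal E$ is the stochastic exponential. Under $\P^\zeta$ the process $M$ has drift $c\zeta$. Thus $\zeta$ is added to the market price of risk, while prices, claims and strategies remain the same random variables. We study
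\begin{equation}\label{pb}
v(x)=\sup_\pi\E^\zeta u(x+G^\pi_{0,1}).
\end{equation}
A strategy is \emph{$\varepsilon$-optimal} if it achieves at least $v(x)-\varepsilon$. We set
\[
\|\pi-\pi'\|^2=\E\int_0^1|\pi_t-\pi'_t|_{c_t}^2\,dt,
\]
and identify strategies at distance zero.

\begin{definition}
Problem (\ref{pb}) is well posed at $x$ if it has a unique optimal strategy $\pi^x$ and every maximizing sequence converges to $\pi^x$. It is well posed if this holds at every $x\in\R$.
\end{definition}

\paragraph*{The financial background}
Let $dS/S=dM+c\lambda\,dt$, as in \cite{Mor}. If $\pi$ records amounts of money, take $b(p)=p\cdot c\lambda$ and $u(x)=U(x-B)$. This is (\ref{pb0}). If $\pi$ records proportions, let $X$ be the logarithm of wealth and take $b(p)=p\cdot c\lambda-\frac12|p|_c^2$ and $u(x)=U(e^x+B)$, with an endowment $B\ge0$.

\subsection{Statement of the assumptions and main results}
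\paragraph*{Assumptions} Throughout the paper there is a constant $K$ such that:
\begin{itemize}
\item[$(H_1)$] $|c_t|\le K$ and $0\in\Cc_t\subset\{|p|\le K\}$.
\item[$(H_2)$] $b_t(0)=0$ and $|b_t(p)-b_t(p')|\le k_t|p-p'|_{c_t}$ for $|p|,|p'|\le K$, where $k$ is predictable and $\int_0^1k_t^2\,dt\le K$.
\item[$(H_3)$] $u$ is $C^2$ in $x$, with $|u|+|u'|+|u''|\le Ke^{K|x|}$ and $u'\ge K^{-1}e^{-K|x|}$.
\end{itemize}
\textbf{Remark:} In both financial models, $(H_2)$ follows from the boundedness of $\int|\lambda|_c^2\,dt$, which is assumed in \cite{Mor}. Condition $(H_3)$ holds for any bounded $B$ as soon as $U'>0$ and $U''/U'$ is bounded (first model), or $wU''(w)/U'(w)$ is bounded (second model). If $\langle M\rangle$ is bounded but has no bounded density, these models reduce to our setting by the time change $t+\operatorname{tr}\langle M\rangle_t$, with $\zeta$ read in the new clock.

\paragraph*{Main results} Fix $0<H<1/40$ and $\varsigma>0$.

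\begin{theorem}\label{th1}\textbf{Almost every market:}
Let $\zeta^0\in C([0,1];\R^d)$, and let $W^H$ be a $d$-dimensional fractional Brownian motion with Hurst index $H$, defined on an auxiliary space. For almost every path of $W^H$, problem (\ref{pb}) with the deterministic function $\zeta=\zeta^0+\varsigma W^H$ is well posed. The set of $\zeta\in C([0,1];\R^d)$ for which (\ref{pb}) is well posed is a dense $G_\delta$, and it is prevalent in the sense of \cite{HSY}.
\end{theorem}

The exceptional set depends on the data. In the next theorem the perturbation is observed as time passes, and there is no exceptional set. Let $Z^n$, $n\ge0$, be independent stationary processes in $[-1,1]^d$ whose coordinates are independent Jacobi diffusions,
\begin{equation}\label{jac}
dZ^{n,i}_t=-3\cdot2^nZ^{n,i}_t\,dt+2^{n/2}\sqrt{1-(Z^{n,i}_t)^2}\,dW^{n,i}_t .
\end{equation}
Take the product of the original filtered space with the one generated by the $Z^n_0$ and the Brownian motions $W^n$. Sums of mean-reverting factors of this kind are a classical substitute for fractional noise \cite{CC}.

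\begin{theorem}\label{th2}\textbf{One market for all investors:}
On the product space, let $\zeta_t=\varsigma\sum_{n\ge0}2^{-nH}Z^n_t$. Then (\ref{pb}) is well posed for all $\Cc$, $b$ and $u$ which are defined on the original space and satisfy $(H_1)$--$(H_3)$.
\end{theorem}

\begin{theorem}\label{th3}\textbf{Comparison:}
If (\ref{pb}) is well posed at a dense set of points, then it is well posed. In that case the optimal wealth processes satisfy $X^x\le X^{x'}$ for $x\le x'$, and $\|\pi^x-\pi^{x'}\|^2\le C|x-x'|^{1/4}$ for $|x-x'|\le1$.
\end{theorem}

\section{A criterion for well-posedness}

In this section $\zeta$ is a fixed bounded predictable process. Constants $C$ may depend on $K$, $d$, a bound for $\zeta$, the initial capital, and two integers $R,\Lambda\ge1$ introduced below. They never depend on the strategies, on $\varepsilon$ or on the scale $h$.

\subsection{A priori estimates}

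The exponential of a continuous martingale with bounded bracket has moments of all positive and negative orders. By $(H_1)$ and $(H_2)$, for every $m\ge1$,
\begin{equation}\label{mom}
\E^\zeta\Big[\sup_{s\le r\le t}|G^\pi_{s,r}|^m\Big|\F_s\Big]\le C_m(t-s)^{m/2},\qquad
\E^\zeta\Big[\sup_{s\le r\le 1}e^{m|G^\pi_{s,r}|}\Big|\F_s\Big]\le C_m .
\end{equation}
The map $\pi\mapsto G^\pi_{0,t}\in L^2(\P)$ is Lipschitz, so the criterion in (\ref{pb}) is continuous in $\pi$. The space of strategies is complete: an almost everywhere limit of $c^{1/2}\pi^n$ lies in the compact set $c^{1/2}\Cc$, and a measurable selection gives a strategy. Hence (\ref{pb}) is well posed at $x$ exactly when the diameter of the set of $\varepsilon$-optimal strategies tends to $0$ with $\varepsilon$.

\begin{lemma}\label{lemQ}
Let $X,X'$ be wealth processes with $|X_0-X'_0|\le1$, and let $Y=X-X'$. There is a probability $\Q$ under which $Y$ is a martingale, and such that all positive and negative moments of $d\Q/d\P$ are bounded uniformly in $X,X'$. For every stopping time $\sigma$,
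\[
\E\langle Y\rangle_\sigma\le C\big(\E^\Q|Y_\sigma|\big)^{1/4}.
\]
\end{lemma}
\begin{proof}
Put $\theta=(b(\pi)-b(\pi'))/|\pi-\pi'|_c^2$, with $0/0=0$. The martingale $-\int\theta(\pi-\pi')\cdot dM$ has bracket at most $K$, and its exponential defines $\Q$. Since $\langle Y\rangle$ is bounded, the Cauchy--Schwarz inequality gives $\E\langle Y\rangle_\sigma\le C(\E^\Q\langle Y\rangle_\sigma)^{1/2}$. Finally,
$\E^\Q\langle Y\rangle_\sigma\le\E^\Q Y_\sigma^2\le(\E^\Q|Y_\sigma|\,\E^\Q|Y_\sigma|^3)^{1/2}$.
\end{proof}

\paragraph*{The dynamic method} Define
\[
V_t(y)=\operatorname*{ess\,sup}_\pi\E^\zeta\big[u(y+G^\pi_{t,1})\big|\F_t\big],\qquad V_t[f]=\int f(y)V_t(y)\,dy,
\]
where $f$ is bounded and supported in $[-R-1,R+1]$. The following standard facts are proved in the appendix. We write $\TV$ for total variation.

\begin{lemma}\label{lemV}
(i) $V_t$ has a locally Lipschitz version, with $|V_t(y)|\le Ce^{K|y|}$ and $C^{-1}e^{-K|y|}\le\partial_yV_t(y)\le Ce^{K|y|}$.

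(ii) $V_1=u$, $\E^\zeta V_0=v$, and $V_s(y)=\operatorname*{ess\,sup}_\pi\E^\zeta[V_t(y+G^\pi_{s,t})|\F_s]$ for $s\le t$.

(iii) $V[f]$ is a bounded semimartingale. Under each of $\P$ and $\P^\zeta$, its canonical decomposition $V_0[f]+N+A$ satisfies $\|N_1\|_{L^2}+\|\TV(A)\|_{L^2}\le C\|f\|_1$. The same holds for $V(y)$, $|y|\le R+1$, with the bound $C$.
\end{lemma}

Define the predictable process $\psi[f]$ by $d[V[f],M]_t=\psi_t[f]\,dt$. By the Kunita--Watanabe inequality, its norm in $L^2(dt\otimes\P)$ or $L^2(dt\otimes\P^\zeta)$ is at most $C\|f\|_1$.

Formally, $V$ solves a backward stochastic PDE of the type studied in \cite{MT}. We have no control of its second derivatives, so we work with mollified Hamiltonians. Fix a smooth probability density $\rho$ supported in $[-1,1]$. From now on $h\le1/4$ is a negative power of $2$, and $\Gamma_h=h\mathbb Z\cap[-R,R]$. For $y\in\Gamma_h$, let $f=f_{h,y}=h^{-1}\rho((\cdot-y)/h)$ and set
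\begin{gather}
a_t=-V_{t-}[f'],\qquad
L_t(p)=b_t(p)+\frac{1}{a_t}\Big(\frac12|p|^2_{c_t}V_{t-}[f'']-p\cdot\psi_t[f']\Big),\label{defL}\\
\Phi^{h,y}_t(z)=\max_{p\in\Cc_t}\big(p\cdot c_tz+L_t(p)\big),\qquad
g^{h,y}_t(p)=\Phi^{h,y}_t(\zeta_t)-p\cdot c_t\zeta_t-L_t(p).\nonumber
\end{gather}
By Lemma \ref{lemV}(i), $C^{-1}\le a\le C$. The function $\Phi^{h,y}_t$ is convex and $K^2$-Lipschitz on $\R^d$. The \emph{gap} $g^{h,y}_t$ is nonnegative on $\Cc_t$.

By $(H_3)$ and (\ref{mom}), $v$ is a supremum of functions whose second derivatives are locally uniformly bounded. So $v$ is locally semiconvex, and twice differentiable almost everywhere. Hence almost every $x$ satisfies
\begin{equation}\label{reg}
v(x+k)+v(x-k)-2v(x)\le Ck^2\qquad\text{for }|k|\le1 .
\end{equation}

\begin{lemma}\label{lemE}
Let $x$ satisfy (\ref{reg}), and let $\pi$ be $\varepsilon$-optimal at $x$, with wealth $X$. Then
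\[
\E^\zeta\int_0^1\sum_{y\in\Gamma_h}\one_{\{|X_t-y|\le2h\}}\,g^{h,y}_t(\pi_t)\,dt\le C(h^2+\varepsilon).
\]
\end{lemma}
\begin{proof}
Keep $h$ fixed and take a partition $(t_i)$ of $[0,1]$. For a strategy $\nu$, write $G_i^\nu=G^\nu_{t_i,t_{i+1}}$. For $f=f_{h,y}$ we claim that
\begin{equation}\label{exp}
\begin{split}
&\E^\zeta\Big[\int f(z)V_{t_{i+1}}(z+G^\nu_i)\,dz-V_{t_{i+1}}[f]\,\Big|\F_{t_i}\Big]\\
&\qquad=\E^\zeta\Big[\int_{t_i}^{t_{i+1}}a_t\big(\nu_t\cdot c_t\zeta_t+L_t(\nu_t)\big)dt\,\Big|\F_{t_i}\Big]+e_i,
\end{split}
\end{equation}
where $\sum_i\E^\zeta|e_i|\to0$ with the mesh. Move the shift onto $f$ and use Taylor's formula. The variable on the left becomes
\[
-G_i^\nu V_{t_{i+1}}[f']+\tfrac12(G_i^\nu)^2V_{t_{i+1}}[f'']+O\big(|G_i^\nu|^3e^{K|G_i^\nu|}\big),
\]
and the remainders are negligible by (\ref{mom}). With $G_t=G^\nu_{t_i,t}$, integration by parts gives
\begin{align*}
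d\big(-GV[f']+\tfrac12G^2V[f'']\big)={}&a\,dG-\nu\cdot\psi[f']\,dt+\tfrac12|\nu|_c^2V_-[f'']\,dt\\
&+G\big(V_-[f'']\,dG+\nu\cdot\psi[f'']\,dt-dV[f']\big)+\tfrac12G^2\,dV[f''].
\end{align*}
All the local martingales here are martingales. The drift of the first line is the integrand in (\ref{exp}). The drifts of the second line, summed over $i$, are bounded by $w+w^2$ times a fixed square integrable variable, where $w$ is the largest oscillation of $G^\nu$ on an interval of the partition. Since $w\to0$ in $L^4$, the claim follows.

Now set $Q_i(z)=V_{t_i}(z)-V_{t_{i+1}}(z+G_i^\pi)$. By Lemma \ref{lemV}(ii), $\E^\zeta[Q_i(z)|\F_{t_i}]\ge0$ for each $z$. Let $\nu$ be a predictable maximizer in $\Phi^{h,y}(\zeta)$. Bound $V_{t_i}(z)$ from below by using $\nu$ in Lemma \ref{lemV}(ii), and apply (\ref{exp}) to $\nu$ and to $\pi$. Up to errors of the same kind as $e_i$,
\begin{equation}\label{low}
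\E^\zeta\Big[\int f_{h,y}Q_i\,dz\Big|\F_{t_i}\Big]\ge\E^\zeta\Big[\int_{t_i}^{t_{i+1}}a_t\,g_t^{h,y}(\pi_t)\,dt\Big|\F_{t_i}\Big].
\end{equation}
Choose a continuous $\chi$ with $\one_{[-2,2]}\le\chi\le\one_{[-3,3]}$. The $\F_{t_i}$-measurable function $\sum_y\chi((X_{t_i}-y)/h)f_{h,y}(z)$ is at most $Ch^{-1}\one_{\{|z-X_{t_i}|\le4h\}}$. Therefore
\begin{align*}
\sum_{i,y}\E^\zeta\Big[\chi\Big(\frac{X_{t_i}-y}h\Big)\int f_{h,y}Q_i\,dz\Big]
&\le\frac Ch\int_{-4h}^{4h}\sum_i\E^\zeta Q_i(X_{t_i}+k)\,dk\\
&=\frac Ch\int_{-4h}^{4h}\big(v(x+k)-\E^\zeta u(X_1+k)\big)dk,
\end{align*}
because the sum telescopes. Pair $k$ with $-k$. By (\ref{reg}), $(H_3)$ and $\varepsilon$-optimality, the last expression is at most $C(h^2+\varepsilon)$. Insert (\ref{low}) and let the mesh tend to $0$.
\end{proof}

\subsection{The uniqueness result}

Let $(\mathbf e_i)$ be the canonical basis of $\R^d$. With $r=\Lambda h$ and $\Phi=\Phi^{h,y}_t$, define
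\[
D^{h,y}_t(z)=\sum_i\frac{\Phi(z+r\mathbf e_i)-\Phi(z)}r\,\mathbf e_i,\qquad
\Delta^{h,y}_t(z)=\sum_i\frac{\Phi(z+r\mathbf e_i)+\Phi(z-r\mathbf e_i)-2\Phi(z)}{r^2}.
\]
When $z$ is omitted, it equals $\zeta_t$. We have $|D|\le C$ and $0\le\Delta\le C/h$. The quantity $\Delta$ is large when distant positions are nearly tied. For $p\in\Cc_t$,
\[
\Phi(z)\ge\Phi(\zeta_t)+c_tp\cdot(z-\zeta_t)-g^{h,y}_t(p).
\]
Taking $z=\zeta_t\pm r\mathbf e_i$ gives
\begin{equation}\label{sub}
|c_tp-D_t^{h,y}|\le\Lambda h\,\Delta_t^{h,y}+\frac d{\Lambda h}\,g_t^{h,y}(p).
\end{equation}

Call $(y,y')\in\Gamma_h\times\Gamma_{2h}$ a \emph{pair} if $|y-y'|\le3h$. There are at most $C/h$ pairs. For $\alpha\in(0,1)$, a pair and a sign, put
\begin{equation}\label{defF}
F_t(z)=\pm\big(\Delta_t^{h,y}(z)-\Delta_t^{2h,y'}(z)\big)-h^{-\alpha}\big|D_t^{h,y}(z)-D_t^{2h,y'}(z)\big|.
\end{equation}
Thus $|F|\le C/h$. For $\delta>0$ let
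\[
\Theta_h=\sum_{\text{pairs, signs}}\ \sum_I\Big(\int_I\big(F_t(\zeta_t)-h^\delta\big)dt\Big)^+,
\]
where $I$ ranges over the dyadic subintervals of $[0,1]$ of length $h^5$.

\begin{definition}
The process $\zeta$ is averaging if there are $\alpha\in(0,1)$ and $\delta>0$ such that, for all integers $R,\Lambda\ge1$, we have $\E^\zeta\Theta_h\le h^\delta$ for all sufficiently small $h$.
\end{definition}

In words, if the Hamiltonians at two consecutive scales have close gradients along $\zeta$, then they have close Laplacians along $\zeta$, on average over short times. The definition involves no strategy.

\begin{proposition}\label{prop}
If $\zeta$ is averaging, then (\ref{pb}) is well posed at every $x$ which satisfies (\ref{reg}).
\end{proposition}
\begin{proof}
Decreasing $\delta$, we may assume $\delta\le\min(1/2,1-\alpha)$. Fix $R\ge|x|+3$ and $\Lambda$. Let $\pi,\pi'$ be $\varepsilon$-optimal at $x$, with wealth processes $X,X'$, and put $Y=X-X'$. Let $\eta:\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[-R+2,R-2]$ and to $0$ outside $[-R+1,R-1]$. Put $\vartheta^{h,y}_t=(1-|X_t-y|/h)^+$. These weights sum to $1$ over $y\in\Gamma_h$ whenever $\eta(X_t)\ne0$. For $w:\R\to[0,1]$, define
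\[
\mu_h(w)=\E^\zeta\int_0^1\eta(X_t)\,w(Y_t)\sum_{y\in\Gamma_h}\vartheta^{h,y}_t\Delta^{h,y}_t\,dt .
\]

\paragraph{Step 1: two consecutive scales.}
Let $h$ be small, let $\varepsilon\le h^2$, and let $w$ be $(4/h)$-Lipschitz. We show that
\begin{equation}\label{scale}
|\mu_h(w)-\mu_{2h}(w)|\le Ch^\delta\big(1+\mu_h(w)+\mu_{2h}(w)\big).
\end{equation}
Put $q^{y,y'}_t=\eta(X_t)w(Y_t)\vartheta_t^{h,y}\vartheta_t^{2h,y'}$. These weights are nonnegative and have sum at most $1$. For either sign,
\begin{equation}\label{split}
\pm\big(\mu_h(w)-\mu_{2h}(w)\big)=\sum_{\text{pairs}}\E^\zeta\int_0^1q_t^{y,y'}\Big(F_t(\zeta_t)+h^{-\alpha}\big|D_t^{h,y}-D_t^{2h,y'}\big|\Big)dt .
\end{equation}
The family $(q^{y,y'}_t)$ is a $(C/h)$-Lipschitz function of $(X_t,Y_t)$ with values in $\ell^1$. In the terms with $F$, freeze it at the left end of each interval $I$. By (\ref{mom}) this costs at most $(C/h)\,h^{5/2}\,(C/h)=Ch^{1/2}$. The frozen terms sum to at most $h^\delta+\E^\zeta\Theta_h\le2h^\delta$.

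In the other terms, compare both $D^{h,y}$ and $D^{2h,y'}$ with $c\pi$ by means of (\ref{sub}). Lemma \ref{lemE}, at the scales $h$ and $2h$, bounds their sum by
\[
Ch^{-\alpha}\big(h\mu_h(w)+h\mu_{2h}(w)+h^{-1}(h^2+\varepsilon)\big).
\]
This proves (\ref{scale}).

\paragraph{Step 2: a bound at all scales.}
Fix $h_*$ such that, for $h\le h_*$, (\ref{scale}) applies and its factor $Ch^\delta$ is at most $1/2$. From now on $C$ may depend on $h_*$. For $\sqrt\varepsilon\le h\le h_*$ we get $1+\mu_h(1)\le(1+Ch^\delta)(1+\mu_{2h}(1))$. The product of these factors over dyadic $h$ converges, and $\mu_{h_*}(1)\le C/h_*$. Hence
\begin{equation}\label{bound}
\mu_h(1)\le C\qquad\text{for }\sqrt\varepsilon\le h\le h_* .
\end{equation}

\paragraph{Step 3: many scales share this bound.}
Fix a dyadic $h_0\le h_*$ and an integer $N$. Put $h_n=2^{-n}h_0$ and assume $\varepsilon\le h_N^2$. Let $\varphi(s)=(1-|4s-3|)^+$, which is supported in $[1/2,1]$ and has integral $1/4$. The functions $w_n(s)=\varphi(|s|/h_n)$ satisfy $\sum_nw_n\le1$. Step 1 applies to $w_n$ at every scale between $h_N$ and $h_n$. With (\ref{bound}), it gives $\mu_{h_n}(w_n)\le\mu_{h_N}(w_n)+Ch_n^\delta$. Therefore
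\begin{equation}\label{share}
\sum_{n=1}^N\mu_{h_n}(w_n)\le\mu_{h_N}(1)+C\le C,
\end{equation}
where $C$ does not depend on $N$ or $h_0$.

\paragraph{Step 4: the local time of $Y$.}
We have $d\langle Y\rangle_t\le2K|c_t(\pi_t-\pi'_t)|\,dt$. If $w_n(Y_t)\vartheta^{h_n,y}_t\ne0$, then both $X_t$ and $X'_t$ are within $2h_n$ of $y$. Apply (\ref{sub}) to $\pi_t$ and $\pi'_t$ at this same point $y$, and then Lemma \ref{lemE} to each strategy. This gives
\[
\frac1{h_n}\E^\zeta\int_0^1\eta(X_t)w_n(Y_t)\,d\langle Y\rangle_t\le C_0\Lambda\,\mu_{h_n}(w_n)+\frac{C_0}\Lambda ,
\]
where $C_0$ does not depend on $\Lambda$.

Let $\Psi$ be the even function with $\Psi(0)=\Psi'(0)=0$ and $\Psi''=\frac4N\sum_{n=1}^Nw_n/h_n$. Then $|\Psi'|\le1$ and $\Psi(s)\ge|s|-h_0$. Put
\[
\sigma=\inf\{t:|X_t|\ge R-2\}\wedge1,\qquad\Sigma=\int_0^\sigma\Psi''(Y_t)\,d\langle Y\rangle_t .
\]
By (\ref{share}), $\E^\zeta\Sigma\le C/N+4C_0/\Lambda$. Take $\Q$ from Lemma \ref{lemQ}. It\^o's formula gives $\Sigma=2\Psi(Y_\sigma)-2\int_0^\sigma\Psi'(Y)\,dY$. So $\E^\Q|Y_\sigma|\le h_0+\frac12\E^\Q\Sigma$ and $\E^\Q\Sigma^2\le C_1$, where $C_1$ denotes constants independent of $R,\Lambda,N,h_0$. By H\"older's inequality,
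\[
\E^\Q\Sigma\le(\E^\zeta\Sigma)^{1/2}(\E^\Q\Sigma^2)^{1/4}\big(\E^\Q(d\Q/d\P^\zeta)^2\big)^{1/4}\le C_1(\E^\zeta\Sigma)^{1/2}.
\]
Lemma \ref{lemQ} and the boundedness of $\langle Y\rangle$ now give
\[
\|\pi-\pi'\|^2=\E\langle Y\rangle_1\le C_1\Big(h_0+\big(C/N+4C_0/\Lambda\big)^{1/2}\Big)^{1/4}+C_1\P(\sigma<1),
\]
and $\P(\sigma<1)\le C_1/(R-|x|-2)$. This holds for all $\varepsilon$-optimal $\pi,\pi'$ when $\varepsilon\le h_N^2$. Let successively $\varepsilon\to0$, $N\to\infty$, $h_0\to0$, $\Lambda\to\infty$ and $R\to\infty$. The diameter of the set of $\varepsilon$-optimal strategies tends to $0$.
\end{proof}

\subsection{Existence for every initial capital: proof of Theorem \ref{th3}}

Let $\mathcal D$ be the dense set of points at which (\ref{pb}) is well posed. Let $x\in\R$, let $(\pi^n)$ be a maximizing sequence at $x$ with wealth $X^n$, and take $x'\in\mathcal D$ with $x'>x$.

Exchange the strategies $\pi^n$ and $\pi^{x'}$ after the first time at which $X^n=X^{x'}$. This only permutes the two terminal wealths, so the sum of the two expected utilities is unchanged. The new strategies started from $x'$ therefore form a maximizing sequence, and converge to $\pi^{x'}$. Their wealth dominates $X^n$ at all times. Hence $(X^n_t-X^{x'}_t)^+\to0$ in $L^2(\P)$ for every $t$. In the same way, $(X^{x'}_t-X^n_t)^+\to0$ if $x'\in\mathcal D$ and $x'<x$.

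Taking a constant sequence shows that $X^{x_-}\le X^{x_+}$ for $x_-<x_+$ in $\mathcal D$. The difference $Y=X^{x_+}-X^{x_-}$ is then a nonnegative martingale under the measure $\Q$ of Lemma \ref{lemQ}, so $\E^\Q|Y_1|=x_+-x_-$. Thus
\[
\|\pi^{x_+}-\pi^{x_-}\|^2\le C(x_+-x_-)^{1/4}\qquad\text{if }x_+-x_-\le1.
\]
For an arbitrary $x$, choose $x_-<x<x_+$ in $\mathcal D$ and close to $x$. The variables $X^n_1$ are asymptotically between $X_1^{x_-}$ and $X_1^{x_+}$, which are close in $L^2(\P)$. So $(X^n_1)$ is a Cauchy sequence in $L^2(\P)$. By Lemma \ref{lemQ} with $\sigma=1$, $(\pi^n)$ is a Cauchy sequence. As this holds for every maximizing sequence, $\mathcal D=\R$. \hfill$\square$

\medskip
Together with Proposition \ref{prop}, this shows that \emph{problem (\ref{pb}) is well posed whenever $\zeta$ is averaging.}

\section{Applications to finance}

Fix $\alpha\in(40H,1)$ and $0<\delta<\min(\alpha-40H,2/5)$, and put $\tau=h^{20}$. Constants may now depend on $H$ and $\varsigma$. In both theorems, $\zeta$ fluctuates by $\tau^H$ over times of order $\tau$, while the Hamiltonians hardly react to these fluctuations.

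\subsection{Common estimates}

\begin{lemma}\label{lemS}
Let $F$ be formed as in (\ref{defF}) from any two $K^2$-Lipschitz functions on $\R^d$. For every probability density $\gamma\in W^{2,1}(\R^d)$,
\[
\int F\gamma\,dz\le Ch^\alpha\Big(\int\frac{|\nabla\gamma|^2}\gamma\,dz+\|\nabla^2\gamma\|_1\Big).
\]
\end{lemma}
\begin{proof}
We have $\Delta(z)=\sum_i(D_i(z)-D_i(z-r\mathbf e_i))/r$, and $D$ is bounded. Moving the difference quotient onto $\gamma$ gives $\int\Delta\,\gamma=-\int D\cdot\nabla\gamma+O(h\|\nabla^2\gamma\|_1)$. Use this for both functions, and call their first differences $D$ and $D'$. Then
\[
\int F\gamma\le\int|D-D'|\big(|\nabla\gamma|-h^{-\alpha}\gamma\big)+Ch\|\nabla^2\gamma\|_1 .
\]
Finally, $(|\nabla\gamma|-h^{-\alpha}\gamma)^+\le h^\alpha|\nabla\gamma|^2/\gamma$.
\end{proof}

Suppose that $\gamma$ is a translate of the standard Gaussian density, or of the density proportional to $\prod_i(1-z_i^2)_+^2$, dilated by a factor of at least $\tau^H/C$. Then, for small $h$,
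\begin{equation}\label{mean}
\int F\gamma\,dz\le Ch^{\alpha-40H}\le h^\delta .
\end{equation}

We shall replace $V[f]$ and $\psi[f]$ by processes $\tilde V[f]$ and $\tilde\psi[f]$ which come from other bounded perturbations, and which satisfy
\begin{equation}\label{ins}
|V_t[f]-\tilde V_t[f]|\le C\sqrt\tau\,\|f\|_1,\qquad\E\int_0^1|\psi_t[f]-\tilde\psi_t[f]|^2dt\le C\sqrt\tau\,\|f\|_1^2 .
\end{equation}
Let $\tilde\Phi$ and $\tilde F$ be built from them. For $f=f_{h,y}$ we have $\|f'\|_1\le C/h$ and $\|f''\|_1\le C/h^2$. Since $a$ and $\tilde a$ are bounded below, (\ref{defL}) gives
\[
\E\int_0^1\sup_z|\Phi_t-\tilde\Phi_t|\,dt\le C\big(\tau^{1/4}h^{-1}+\tau^{1/2}h^{-3}\big)\le Ch^4.
\]
Passing from $\Phi$ to $F$ costs a factor $Ch^{-2}$, and there are at most $C/h$ pairs. So (\ref{ins}) implies
\begin{equation}\label{repl}
\sum_{\text{pairs, signs}}\E\int_0^1\sup_z|F_t(z)-\tilde F_t(z)|\,dt\le Ch .
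\end{equation}

Two elementary inequalities will serve to check (\ref{ins}). Write $\mathcal E_{t,s}=\mathcal E_s/\mathcal E_t$. For bounded deterministic $\zeta,\zeta'$, It\^o's isometry and Gronwall's lemma give
\begin{equation}\label{dens}
\E\big[(\mathcal E_{t,1}(\zeta\cdot M)-\mathcal E_{t,1}(\zeta'\cdot M))^2\big|\F_t\big]\le C\int_t^1|\zeta_r-\zeta'_r|^2dr .
\end{equation}
Next, let $\Xi=V[f]-\tilde V[f]$ on an interval $[s,s']$, and let $A$ be its predictable finite variation part under $\P$. It\^o's formula for $\Xi^2$ and the Kunita--Watanabe inequality give
\begin{equation}\label{ito}
\E\int_s^{s'}|\psi_t[f]-\tilde\psi_t[f]|^2dt\le C\,\E\big(\Xi_{s'}^2+\|\Xi\|_\infty\TV_{[s,s']}(A)\big).
\end{equation}

\subsection{Deterministic risk premia: proof of Theorem \ref{th1}}

Let $\zeta=\zeta^0+\varsigma W^H$, and write $\mathbf E$ for the expectation over $W^H$, which we define on $[0,\infty)$. Fix $R$ and $\Lambda$, and let $\bar\zeta_t$ be the projection of $\zeta_t$ on the ball of radius $R$. We build $V$, $\Phi$ and $F$ from $\bar\zeta$, so that the constants do not depend on the path. In $\Theta_h$ we still evaluate $F_t$ at $\zeta_t$. Nothing is changed on the event $\{\|\zeta\|_\infty\le R\}$.

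On the interval $J_j=(j\tau,(j+1)\tau]$, let $\tilde V$ and $\tilde\psi$ be the processes associated with the perturbation $\bar\zeta\,\one_{\{t\ge(j+2)\tau\}}$. The next lemma is proved in the appendix.

\begin{lemma}\label{lemI}
These processes satisfy (\ref{ins}), for every path.
\end{lemma}

By (\ref{dens}) and (\ref{ito}), the elements $V[f]$ and $\psi[f]$ of $L^2(dt\otimes\P)$ depend continuously on a uniformly bounded perturbation in $L^2(dt)$. They therefore have jointly measurable versions, and we may use Fubini's theorem.

Fix $\omega$, a pair and a sign. Put
\[
\mathcal G_j=\sigma\big(W^H_s:s\ge(j+2)\tau\big),\qquad\xi_j=\int_{J_j}\tilde F_t(\zeta_t)\,dt .
\]
For $t\in J_j$ the function $\tilde F_t$ is $\mathcal G_j$-measurable. We use local nondeterminism \cite[Lemma 7.1]{Pitt}: for $0<\tau\le t$, the variance of a coordinate of $W_t^H$ given $(W^H_s)_{|s-t|\ge\tau}$ is at least $\tau^{2H}/C$. So for $j\ge1$ and $t\in J_j$, the law of $\zeta_t$ given $\mathcal G_j$ is an isotropic Gaussian law to which (\ref{mean}) applies. Hence
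\[
\mathbf E[\xi_j|\mathcal G_j]\le\tau h^\delta\qquad\text{for }j\ge1.
\]
For all $j$, including $j=0$, we have $|\xi_j|\le C\tau/h$. If $j'\ge j+2$, then $\xi_{j'}$ is $\mathcal G_j$-measurable. Thus the variables $\xi_j-\mathbf E[\xi_j|\mathcal G_j]$ are orthogonal when their indices differ by at least $2$. Their sum over the $J_j\subset I$ has $L^2$ norm at most $Ch^{-1}\sqrt{\tau|I|}$. Sum over $I$, pairs and signs, and add (\ref{repl}):
\begin{equation}\label{theta}
\mathbf E\,\E\,\Theta_h\le Ch+Ch^{-2}\tau+Ch^{-2}\sqrt{\tau/h^5}\le Ch .
\end{equation}
Since $\Theta_h\le Ch^{-2}$, H\"older's inequality with exponents $5$ and $5/4$ gives
\begin{equation}\label{holder}
\mathbf E\,\E^{\bar\zeta}\Theta_h\le Ch^{-2/5}(\mathbf E\,\E\,\Theta_h)^{4/5}\le Ch^{2/5}.
\end{equation}
As $\delta<2/5$, Markov's inequality and the Borel--Cantelli lemma show that almost every path satisfies $\E^{\bar\zeta}\Theta_h\le h^\delta$ for all small $h$. This holds for all $R$ and $\Lambda$. In the definition of an averaging process it suffices to consider $R\ge\|\zeta\|_\infty$, because $\Theta_h$ increases with $R$ there. So almost every path is averaging, which proves the first assertion.

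By (\ref{dens}), the criterion in (\ref{pb}) is locally Lipschitz in $\zeta\in C([0,1];\R^d)$, uniformly in $\pi$. For fixed $x$, the limit as $\varepsilon\to0$ of the diameter of the set of $\varepsilon$-optimal strategies is therefore upper semicontinuous in $\zeta$, and its zero set is a $G_\delta$. By Theorem \ref{th3}, the set of well posed $\zeta$ is the intersection of these sets over rational $x$. It contains $\zeta^0+\varsigma W^H$ almost surely, for each $\zeta^0$ and each $\varsigma>0$. Hence it is dense and prevalent. \hfill$\square$

\subsection{Multi-scale risk premia: proof of Theorem \ref{th2}}

Here $\P$ is the product measure and $\F$ the product filtration. Choose $n$ such that $2^{-n}=\tau$. Adjoin an independent copy of $(Z^n,W^n)$, and let $\tilde V$ be the value function of the market in which this copy replaces $(Z^n,W^n)$. Then $\tilde V$ is a function of data independent of $Z^n$. By independence, $V[f]$ and $\tilde V[f]$ keep their decompositions under $\P$ in the joint filtration.

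Fix $t$. Let $\zeta^\circ$ and $V^\circ_t$ be the perturbation and the value obtained when $Z^n$ is restarted from $0$ at time $t$. Two solutions of (\ref{jac}) with the same noise remain ordered, by pathwise uniqueness \cite{YW}. Their mean distance therefore decays at rate $3/\tau$, and
\[
\E\Big[\int_t^1|\zeta_r-\zeta^\circ_r|^2dr\Big|\F_t\Big]\le C\tau .
\]
Applying (\ref{dens}) conditionally on the factors gives $|V_t(y)-V^\circ_t(y)|\le C\sqrt\tau$ for $|y|\le R+1$.

The history of $(Z^n,W^n)$ up to $t$ is independent of all the data of the restarted problem, and freezing this history in a strategy gives another strategy. So $V_t^\circ(y)$ is a function of the original randomness and of the other factors only. The same function is obtained for the copy. Hence $|V_t(y)-\tilde V_t(y)|\le C\sqrt\tau$. Now (\ref{ito}) on $[0,1]$ and Lemma \ref{lemV}(iii) give (\ref{ins}), and thus (\ref{repl}).

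Condition on everything except $(Z^n,W^n)$. Then $\tilde F_t(\zeta_t)$ is a deterministic function of $(t,Z^n_t)$, bounded by $C/h$. The invariant density of (\ref{jac}) is proportional to $(1-z^2)^2$, so the conditional mean of $\tilde F_t(\zeta_t)$ is at most $h^\delta$ by (\ref{mean}). The diffusion is reversible with spectral gap $3/\tau$. Hence the conditional covariance between times $t$ and $t'$ is at most $Ch^{-2}e^{-3|t-t'|/\tau}$, and $\int_I\tilde F_t(\zeta_t)\,dt$ has conditional standard deviation at most $Ch^{-1}\sqrt{\tau|I|}$.

As in (\ref{theta}) and (\ref{holder}), we obtain $\E\Theta_h\le Ch$ and then $\E^\zeta\Theta_h\le Ch^{2/5}$. So $\zeta$ is averaging. \hfill$\square$

\subsection{Marginal utility and indifference prices}

Without convexity the value function is a supremum of smooth functions and might have kinks, in which case small claims would have no linear price. Well-posedness rules this out.

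\begin{corollary}
If (\ref{pb}) is well posed, then $v$ is $C^1$ and $v'(x)=\E^\zeta u'(X_1^x)$. Suppose moreover that $u(x)=U(x-B)$. Let $p(q)$ be the indifference selling price of $q$ units of a bounded claim $B'$. Then
\[
\lim_{q\to0}\frac{p(q)}q=\frac{\E^\zeta[U'(X_1^x-B)\,B']}{\E^\zeta[U'(X^x_1-B)]}.
\]
\end{corollary}
\begin{proof}
Let $J(x',q,\pi)=\E^\zeta u(x'+G^\pi_{0,1}-qB')$ and $w(x',q)=\sup_\pi J(x',q,\pi)$. The first two derivatives of $J$ in $(x',q)$ are locally bounded uniformly in $\pi$, and its gradient is jointly continuous. If $(x_n,q_n)\to(x,0)$, then strategies which are optimal for $(x_n,q_n)$ up to $o(|x_n-x|+|q_n|)$ form a maximizing sequence at $(x,0)$, and converge to $\pi^x$. Comparing with these strategies and with $\pi^x$ shows that $w$ is differentiable at $(x,0)$, with gradient $\nabla J(x,0,\pi^x)$. This gradient is continuous in $x$ by Theorem \ref{th3}. Finally, $p(q)$ is defined by $w(x+p(q),q)=w(x,0)$ and satisfies $|p(q)|\le|q|\,\|B'\|_\infty$. A first order expansion of this identity gives the limit.
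\end{proof}

\subsection{The perturbation cannot be omitted}\label{sec:ex}

We build an example from Tanaka's equation. Let $W$ be a real Brownian motion in its augmented filtration. Put $\hat W_t=W_t+t$ and $\sigma=\inf\{t:|\hat W_t|=1\}\wedge1$. Take $M=W_{\cdot\wedge\sigma}$, $b_t(p)=c_tp$, $\Cc=\{0,1\}$, $\zeta=0$ and $x=0$. Let $A=\mathcal E(-W)$, so that $\hat W$ is a Brownian motion under $\Q=A_1\cdot\P$. The $C^2$ function $\phi(z)=|z|-\frac12(1-e^{-2|z|})$ satisfies $\frac12\phi''+|\phi'|=1$. Set
\[
u(\omega,x)=6A_\sigma\big(z-e^{-z-\sigma/2}\big)+\phi(z),\qquad z=2x-\hat W_\sigma .
\]
Since $e^{-1}\le A_\sigma e^{-\sigma/2}\le e$, this state-dependent utility is strictly concave and satisfies $(H_3)$.

Given $\pi$, let $\kappa=2\pi-1$ up to time $\sigma$ and $\kappa=1$ afterwards. Then $Y=\int\kappa\,d\hat W$ is a $\Q$-Brownian motion, and $Y_\sigma=2X_1-\hat W_\sigma$. Optional stopping and It\^o's formula give
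\[
\E u(X_1)=-6+\E\sigma-\E\int_0^\sigma\big(|\phi'(Y_t)|-\kappa_t\phi'(Y_t)\big)dt .
\]
The last expectation is nonnegative. It tends to $0$ if $\kappa$ is reset to the sign of $Y$ on finer and finer time grids. An optimal strategy would therefore satisfy $\kappa=\sgn(Y)$ almost everywhere on $[0,\sigma]$.

In that case $\hat W=\int\sgn(Y)\,dY$ on $[0,\sigma]$. By Tanaka's formula, $\sigma$ and $\hat W_{\cdot\wedge\sigma}$ would be functions of $|Y|$. So would $Y_\sigma$, which is $\F_\sigma$-measurable. The symmetry of $Y$ under $\Q$ then forces $Y_\sigma=0$, whereas $\E^\Q Y_\sigma^2=\E^\Q\sigma>0$. Hence there is no optimal strategy.

\section{Conclusion}

Under bounded non-convex constraints, the existence of optimal portfolios is not special to the three utilities for which dynamic programming reduces to a quadratic BSDE. It holds for general preferences and liabilities, together with uniqueness and stability, after an arbitrarily small change of the risk premium. In such markets any approximation scheme which produces admissible strategies with the right limiting value also produces the right limiting strategy.

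Two restrictions remain. The threshold $H<1/40$ comes from the crude estimate (\ref{repl}). Scaling suggests that every $H<1/2$ should work, but we have not proved this. We have also not treated unbounded constraint sets, which are allowed in \cite{HIM,Mor} for the three classical utilities.

\section{Appendix: proofs of Lemmas \ref{lemV} and \ref{lemI}}

\begin{proof}[Proof of Lemma \ref{lemV}]
By $(H_3)$, (\ref{mom}) and Jensen's inequality, each function $y\mapsto\E^\zeta[u(y+G^\pi_{t,1})|\F_t]$ satisfies the bounds in (i), read as bounds on values and increments at rational points. These bounds pass to the essential supremum, which we extend by continuity.

Strategies can be concatenated at time $t$ and mixed on events of $\F_t$. So the family defining $V_t(y)$ is directed upwards, and $\E^\zeta V_0=v$. In the identity for $V_s$, the inequality $\le$ is the tower property. For the converse, round $y+G^\pi_{s,t}$ down to a fine countable grid. On each level set of the rounded variable, continue after $t$ with a strategy which is nearly optimal for that grid point. By (i) and (\ref{mom}), the loss can be made arbitrarily small in $L^1$. This proves (ii).

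Taking $\pi=0$ in (ii) shows that $V(y)$, $V[f^+]$ and $V[f^-]$ are bounded $\P^\zeta$-supermartingales. Their expectations are continuous in time by (i), (ii) and (\ref{mom}), so they have c\`adl\`ag versions. The compensator of a supermartingale bounded by $m$ has $L^4$ norm at most $Cm$ \cite[Chapter VI]{DM}. The same bound follows for the martingale part, and then for $(\int|\psi|^2dt)^{1/2}$. Passing to $\P$ changes the finite variation part by $-\int\zeta\cdot\psi\,dt$. The Cauchy--Schwarz inequality turns these $L^4(\P^\zeta)$ bounds into $L^2(\P)$ bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemI}]
Put $s=j\tau$ and $s'=(j+2)\tau\wedge1$. Let $\tilde V$ be the value function used on $J_j$, now considered on the whole of $[s,s']$. Then $\tilde V_{s'}=V_{s'}$. For $t\in[s,s']$, write $\mathcal E=\mathcal E_{t,s'}(\bar\zeta\cdot M)$. By Lemma \ref{lemV}(ii), $V_t(y)$ and $\tilde V_t(y)$ are the essential suprema over $\pi$ of
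\[
\E\big[\mathcal E\,V_{s'}(y+G^\pi_{t,s'})\big|\F_t\big]\qquad\text{and}\qquad\E\big[V_{s'}(y+G^\pi_{t,s'})\big|\F_t\big].
\]
The difference of these two quantities is $\E[(\mathcal E-1)(V_{s'}(y+G^\pi_{t,s'})-V_t(y))|\F_t]$, and $\E[(\mathcal E-1)^2|\F_t]\le C\tau$. With Lemma \ref{lemV}(i) and (\ref{mom}), we get for $|y|\le R+1$
\begin{equation}\label{last}
|V_t(y)-\tilde V_t(y)|\le C\tau+C\sqrt\tau\;\E\big[(V_{s'}(y)-V_t(y))^2\big|\F_t\big]^{1/2}.
\end{equation}
This gives the first bound in (\ref{ins}), on all of $[s,s']$.

Take $t=s$ in (\ref{last}) and sum over the $1/\tau$ values of $j$. The Cauchy--Schwarz inequality and Lemma \ref{lemV}(iii) give
\begin{equation}\label{sum}
\sum_j\E|V_s(y)-\tilde V_s(y)|\le C+C\Big(\sum_j\E(V_{s'}(y)-V_s(y))^2\Big)^{1/2}\le C .
\end{equation}
On $[s,s']$ the processes $\tilde V[f^\pm]$ are $\P$-supermartingales. So the expected variation on $[s,s']$ of the finite variation part of $\tilde V[f]$ is at most
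\[
\E\big(\tilde V_s[|f|]-V_{s'}[|f|]\big)=\E\big(\tilde V_s[|f|]-V_s[|f|]\big)+\E\big(V_s[|f|]-V_{s'}[|f|]\big).
\]
The sum of these quantities over $j$ is at most $C\|f\|_1$, by (\ref{sum}) for the first term and by telescoping for the second. The corresponding sum for $V[f]$ obeys the same bound by Lemma \ref{lemV}(iii). Now apply (\ref{ito}) on each $[s,s']$, where $\Xi_{s'}=0$ and $\|\Xi\|_\infty\le C\sqrt\tau\|f\|_1$. Summing over $j$ gives the second bound in (\ref{ins}).
\end{proof}

\end{document}
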